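\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Lb}{\overline L}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\left\langle #1\right\rangle_R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The optimal exponent in the stochastic homogenization of convex energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
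The effective energy of a random medium is a limit of minimization problems on large
cubes, and we ask how fast this limit is reached when convexity is the only structure
available. We consider convex integrands $L(\om,x,\xi)$ of growth $|\xi|^p$, $1<p<\infty$,
for vector valued functions on $\R^d$, $d\ge2$, that depend locally on independent random
variables. No strict convexity or smoothness is assumed. Suppose that the random part of
$L$ grows at most like $|\xi|^{p/2}$. Our main result is that the Dirichlet and Neumann
energies of a cube of side $R$ differ from their limits by at most
\[
C\,R^{-\frac d{d+1}},
\]
and that the exponent $\frac d{d+1}$ is optimal: for both problems and all large $R$, some
integrand in the class has an error of at least $c\,(R\log^2R)^{-d/(d+1)}$. When the random
part grows faster, the proof gives a smaller exponent, which is explicit in terms of the
Meyers exponent. The upper bound comes from resampling the medium so as to make it
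independent of the boundary values of a minimizer, and then averaging.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from the cell formula}

On large scales, a random energy $\int L(\om,x,\nabla u)\,dx$ behaves like a
deterministic one, $\int\Lb(\nabla u)\,dx$. Dal Maso and Modica \cite{DM} proved this for
convex integrands by showing that the Dirichlet energies
\[
\nu_R(\xi)=\min_{v\in W^{1,p}_0}\ \frac1{R^d}\int_{[0,R)^d}L(\om,x,\xi+\nabla v)\,dx
\]
converge to $\Lb(\xi)$. Their argument uses subadditivity and gives no rate. A rate is
needed for any quantitative theory, and for any computation of $\Lb$. The difficult part is
the systematic error $\E\nu_R-\Lb$, which measures how far into the cube the boundary
condition is felt.

Sharp estimates are known for linear equations; see Gloria and Otto \cite{GO} and the book
\cite{AKM}. Armstrong and Smart \cite{AS} introduced a dual Neumann energy $\mu_R$ and
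obtained a rate $R^{-\alpha}$, with a small unspecified $\alpha$, for uniformly convex
integrands of quadratic growth. They point out that some form of strict convexity is
essential to their method. Optimal rates for nonlinear equations were found by Fischer and
Neukamm \cite{FN} and by Clozeau and Gloria \cite{CG}, under assumptions of regularity and
nondegenerate monotonicity. For interfacial energies, Bach and Ruf \cite{BR} estimated the
fluctuations of the cell energy about its mean.

Many convex integrands have flat parts or kinks. Examples are
\begin{equation}\label{eq:ex}
(|\xi|-a(x))_+^2,\qquad |\xi|^2+a(x)|\xi|,\qquad |\xi-b(x)|^p\quad(1<p\le2),
\end{equation}
with $a\ge0$ and $b$ bounded random fields. The first arises in congested transport and the
second in Bingham flow. We know of no published rate for general convex integrands. In this
paper we determine the best exponent that convexity alone can give, for a class that
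contains (\ref{eq:ex}).

\subsection{Overview}

We say that the disorder has order $s$ if changing $\om$ changes $L(\om,x,\xi)$ by
$O(1+|\xi|^s)$. The integrands in (\ref{eq:ex}) have $s\le p/2$. For all such integrands,
Theorem~\ref{thm:upper} shows that the Dirichlet, Neumann and periodic energies converge at
the rate
\[
R^{-\frac d{d+1}}.
\]
There is no logarithmic loss, and the exponent depends neither on $p$ nor on the contrast.
Theorem~\ref{thm:lower} shows that, for the Dirichlet and for the Neumann energy, this is
optimal up to a power of $\log R$. In particular the rate $R^{-1}$, which a boundary layer
of bounded width would give, fails for general convex energies.

We indicate the limits of these results. For $p/2<s\le p$, Theorem~\ref{thm:upper} gives a
positive exponent that depends on the contrast, and we do not claim that it is sharp. The
examples in Theorem~\ref{thm:lower} are vector valued, and they depend on $R$ through one
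scalar coefficient. They show that the exponent cannot be improved over the class, and leave
open the best rate for scalar problems or for one fixed integrand. Finally, we assume that
$L$ is a local function of independent variables, which is more than the finite range of
dependence assumed in \cite{AS}.

We now describe the proof of the upper bound. We start from a minimizer $v$ of the periodic
problem. By translation invariance its expectation is bounded, but $v$ itself may be large
on the boundary of the cube. We record its boundary values on a mesh of size $h$, with
accuracy $h$. This record has entropy $O((R/h)^{d-1})$. Using Marton's coupling
\cite{Marton}, we turn $\om$ into a new medium $\om'$, with the same law, that is
\emph{independent} of the record. Only a fraction $O((Rh^{d-1})^{-1/2})$ of the sites has to
be changed, so $v$ has nearly the same energy in $\om'$ as in $\om$. By convexity,
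$\E[v\mid\om']$ has no more energy than $v$ on average. By independence, its boundary values
are $O(h)$, and they can be removed at a cost $O(h/R)$. The two errors balance at
$h=R^{1/(d+1)}$. The same argument, applied to a potential of the flux, controls the Neumann
energy, and duality then identifies all the limits.

Two of these ingredients have precedents. Bounding the error of a subadditive mean by playing
entropy against concentration is familiar from first passage percolation, in the work of
Kesten \cite{Kesten} and Alexander \cite{Alexander}. Narayanan \cite{Nar} compares volumes of
polytopes of periodic concave functions by using translation invariance to center the
boundary values, and convexity to replace them by their mean.

For the lower bound we build an integrand for which both errors are real. Its cheap states
are constant along tubes of length $R$ and width $h$, and cost $h^{-d}$ per unit volume. Each
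tube can choose a sign, and so gain $(Rh^{d-1})^{-1/2}$ per unit volume from the disorder. In
infinite volume the tubes would have to end, and a dual field shows that the gain is then
lost.

\section{Preliminaries}

Fix $d\ge2$, $N\ge1$, $1<p<\infty$, $0\le s\le p$ and $\Lambda\ge1$, and write
$p'=p/(p-1)$. Let $\om=(\om_y)_{y\in\Z^d}$ be independent variables with a common law $P_0$
on a standard Borel space. Put $\square_y=y+[0,1)^d$. For an integer $R\ge1$, put
$Q_R=[0,R)^d$, and let $\av{g}$ be the average of $g$ over $Q_R$.

\begin{defn}[Admissible integrand]
A measurable function $L(\om,x,\xi)$, convex in $\xi\in\R^{N\times d}$, is \emph{admissible
of order $s$} if the following hold for all $\om,\om',x,\xi$.
\begin{enumerate}
\item[(A1)] $L(\om_{\cdot+y},x,\xi)=L(\om,x+y,\xi)$ for $y\in\Z^d$. For $x\in\square_y$, the
value $L(\om,x,\xi)$ depends on $\om$ only through the $\om_{y'}$ with $|y'-y|_\infty\le1$.
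\item[(A2)] $\Lambda^{-1}|\xi|^p-\Lambda\le L(\om,x,\xi)\le\Lambda(1+|\xi|^p)$.
\item[(A3)] $|L(\om,x,\xi)-L(\om',x,\xi)|\le\Lambda(1+|\xi|^s)$.
\end{enumerate}
\end{defn}

For $s=p$, (A3) follows from (A2) after doubling $\Lambda$. Let $\om^R$ be the
$R\Z^d$-periodic extension of $(\om_y)_{y\in Q_R\cap\Z^d}$.

\begin{defn}[Cell energies]
For $\xi,q\in\R^{N\times d}$, let
\begin{align*}
\nu_R(\xi)&=\min_{v\in W_0^{1,p}(Q_R)}\av{L(\om,x,\xi+\nabla v)},\\
\mu_R(q)&=\max_{u\in W^{1,p}(Q_R)}\av{q\cdot\nabla u-L(\om,x,\nabla u)},\\
\pi_R(\xi)&=\E\min_{v\ R\Z^d\text{-periodic}}\av{L(\om^R,x,\xi+\nabla v)}.
\end{align*}
The effective integrand is $\Lb(\xi)=\inf_R\E\nu_R(\xi)$.
\end{defn}

\underline{Note on constants:} Unless stated otherwise, $C$ and $c$ are positive and depend
only on $d,N,p,s,\Lambda$. Their values change from line to line.

\subsection{Convex analysis}

A star denotes the Legendre transform in the matrix variable. By convexity and (A2), the
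subgradients of $L$ at $\xi$ have size at most $C(1+|\xi|^{p-1})$. The supremum defining
$L^*(\om,x,\sigma)$ is attained at some $|\xi|\le C(1+|\sigma|^{1/(p-1)})$. Hence
\begin{equation}\label{eq:star}
|L^*(\om,x,\sigma)|\le C(1+|\sigma|^{p'}),\qquad
|L^*(\om,x,\sigma)-L^*(\om',x,\sigma)|\le C(1+|\sigma|^{\frac s{p-1}}).
\end{equation}

\begin{lem}\label{lem:chain}
For all $R,\xi,q$,
\[
q\cdot\xi-\E\mu_R(q)\le q\cdot\xi-\Lb^*(q)\le\Lb(\xi)\le\E\nu_R(\xi).
\]
\end{lem}
\begin{proof}
Only the first inequality needs proof. Gluing minimizers gives $\E\nu_{RR'}\le\E\nu_{R'}$,
and restricting maximizers gives $\E\mu_{RR'}\le\E\mu_R$. A Dirichlet minimizer is a
competitor in the Neumann problem. So, for all $R'$ and $\xi'$,
\[
\E\mu_R(q)\ge\E\mu_{RR'}(q)\ge q\cdot\xi'-\E\nu_{RR'}(\xi')\ge q\cdot\xi'-\E\nu_{R'}(\xi').
\]
Take the supremum over $R'$ and $\xi'$.
\end{proof}

For the upper bounds we may assume that $L$ is strictly convex and $C^1$ in $\xi$. Indeed,
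mollify $L$ in $\xi$ at scale $\eta\le1$ and add $\eta|\xi|^p$. The result is admissible with
constant $C\Lambda$, and differs from $L$ by at most $C\eta(1+|\xi|^p)$. By coercivity,
$\nu_R$, $\pi_R$ and $\Lb$ change by at most $C\eta(1+|\xi|^p)$, while $\mu_R$ and $\Lb^*$
change by at most $C\eta(1+|q|^{p'})$. None of our constants will depend on $\eta$.

\subsection{Entropy and higher integrability}

We write $H$ for the Shannon entropy. Comparison with a product of two-sided geometric laws
shows that a random vector $Y\in\Z^n$ satisfies
\begin{equation}\label{eq:ent}
H(Y)\le C_n\log(2+\E|Y|).
\end{equation}

The following estimate of Meyers type is due to Giaquinta and Giusti \cite{GG}; see
\cite[Chapter 6]{Giusti}. It is not needed when $s\le p/2$.

\begin{thm}\label{thm:meyers}
There are $r>p$ and $C$, depending only on $d,N,p,\Lambda$, with the following property. Let
$u$ minimize $\int_QL(x,\nabla u)$ on a cube $Q$ among functions with the same boundary
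values, where $L$ satisfies {\rm(A2)}. If $Q'$ is the concentric cube of half the side, then
\[
\Big(\frac1{|Q'|}\int_{Q'}|\nabla u|^r\Big)^{1/r}
\le C\Big(1+\frac1{|Q|}\int_Q|\nabla u|^p\Big)^{1/p}.
\]
\end{thm}

We fix an $r$ that is valid for the regularized integrands above, and set
\begin{equation}\label{eq:alpha}
\theta=\min\Big\{\frac12,\ 1-\frac sr\Big\},\qquad
\alpha=\frac{\theta d}{1+\theta(d-1)}.
\end{equation}
Thus $0<\alpha<1$ always, and $\alpha=\frac d{d+1}$ when $s\le p/2$.

\section{Characteristics of the periodic minimizer}\label{sec:per}

In this section $L$ is strictly convex and $C^1$ in $\xi$. Fix $\xi$ and $R$, and put
$K=1+|\xi|$. Let $v$ be the unique periodic minimizer with $\av v=0$ in the medium $\om^R$.
Define
\[
\sigma=\pa_\xi L(\om^R,x,\xi+\nabla v),\qquad q=\E\av\sigma .
\]
Then $\sigma$ is periodic and $\dv\sigma=0$. By uniqueness, translating $\om^R$ by a lattice
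vector translates $v$ and $\sigma$.

\begin{lem}\label{lem:primal}
For every $y\in\Z^d$,
\begin{equation}\label{eq:vbound}
\E\int_{\square_y}|\nabla v|^p+\int_{\square_y}|\E v|^p\le CK^p,
\qquad \av{|\xi+\nabla v|^{\frac s{1-\theta}}}\le CK^{\frac s{1-\theta}}.
\end{equation}
Moreover $q=\nabla\pi_R(\xi)$, and
\begin{equation}\label{eq:dual}
\E\av{L^*(\om^R,x,\sigma)}=q\cdot\xi-\pi_R(\xi).
\end{equation}
Every matrix $q$ arises in this way from some $\xi$ with $K^p\le C(1+|q|^{p'})$.
\end{lem}
\begin{proof}
Comparison with $v=0$ gives $\av{|\nabla v|^p}\le CK^p$. By translation invariance, all the
unit cubes contribute equally in expectation. The function $\E v$ is $\Z^d$-periodic with mean
zero, so the Poincar\'e inequality on $\square_y$ bounds it. We have $s/(1-\theta)\le r$, and
$\xi x+v$ is a minimizer on every cube of side $R$. So Theorem~\ref{thm:meyers} gives the
second bound in (\ref{eq:vbound}). If $s\le p/2$, this bound is just H\"older's inequality.

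The convex function $\pi_R$ lies below the differentiable function
$\xi'\mapsto\E\av{L(\om^R,x,\xi'+\nabla v)}$ and touches it at $\xi$. Hence $\pi_R$ is
differentiable there, with gradient $q$. Since $L+L^*=\sigma\cdot(\xi+\nabla v)$ pointwise and
$\av{\sigma\cdot\nabla v}=0$, we get (\ref{eq:dual}). Finally, $\pi_R$ satisfies the bounds
(A2), so its gradient is onto, and $\pi_R(\xi)\le\pi_R(0)+q\cdot\xi$ gives the bound on $K$.
\end{proof}

We also need a potential for the flux, as is usual in homogenization (see \cite{AKM}). For a
tensor field $\Psi=(\Psi_{ajk})$, with $1\le a\le N$, that is skew in $j,k$, put
$(\mathcal D\Psi)_{aj}=\sum_k\pa_k\Psi_{ajk}$.

\begin{lem}\label{lem:flux}
There is such a field $\Psi$ on $Q_R$, depending only on $\om^R$, with
$\sigma=q+\mathcal D\Psi$, $\av\Psi=0$ and
\[
\E\int_{\square_y}|\nabla\Psi|^{p'}+\int_{\square_y}|\E\Psi|^{p'}\le CK^p
\qquad\text{for all }\square_y\subseteq Q_R.
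\]
\end{lem}
\begin{proof}
We have $\av{|\sigma|^{p'}}\le CK^p$. Let $\Psi^0$ be the periodic solution with mean zero of
$\Delta\Psi^0_{ajk}=\pa_k\sigma_{aj}-\pa_j\sigma_{ak}$. Since $\dv\sigma=0$, we have
$\mathcal D\Psi^0=\sigma-\av\sigma$. The Calder\'on--Zygmund inequality on the torus, which is
invariant under scaling, gives $\av{|\nabla\Psi^0|^{p'}}\le CK^p$. The required bounds for
$\Psi^0$ now follow exactly as for $v$.

Let $\kappa=\av\sigma-q$, and let $\bar x$ be $x$ minus the center of $Q_R$. The field
\[
\Psi^1_{ajk}=\frac{\kappa_{aj}\bar x_k-\kappa_{ak}\bar x_j}{d-1}
\]
satisfies $\mathcal D\Psi^1=\kappa$, $\av{\Psi^1}=0$, $\E\Psi^1=0$ and
$|\nabla\Psi^1|\le CK^{p-1}$. Take $\Psi=\Psi^0+\Psi^1$.
\end{proof}

\section{An upper bound on the cost of boundary conditions}

\subsection{Making the medium independent of a statistic}

The next lemma is a form of Marton's transportation inequality \cite{Marton}; see also
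\cite[Chapter 8]{BLM}. We give the proof, since the conditioning matters.

\begin{lem}\label{lem:marton}
Let $\om_1,\dots,\om_n$ be independent with law $P_0$, and let $b=b(\om)$ take countably many
values. On a larger probability space there is $\om'$, with the law of $\om$ and independent of
$b$, such that $\rho_i:=\p(\om_i'\ne\om_i\mid\om)$ satisfies
\[
\E\sum_i\rho_i^2\le2H(b).
\]
\end{lem}
\begin{proof}
Given $b=k$ and $\om_{<i}$, the variable $\om_i$ has the $P_0$-density
\[
f_i(t)=\frac{\p(b=k\mid\om_{<i},\ \om_i=t)}{\p(b=k\mid\om_{<i})}.
\]
On $\{b=k\}$, the product of the $f_i(\om_i)$ telescopes to $1/\p(b=k)$. Hence
$\sum_i\E\log f_i(\om_i)=H(b)$.

Given $\om$, do the following independently for each $i$. With probability
$\min\{1,1/f_i(\om_i)\}$, put $\om_i'=\om_i$. Otherwise draw $\om_i'$ from the $P_0$-density
proportional to $(1-f_i)_+$. The vector $\om'_{<i}$ is generated from $(b,\om_{<i})$ and
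auxiliary randomness alone. So, given $(b,\om_{<i},\om'_{<i})$, the variable $\om_i$ still has
density $f_i$, and $\om_i'$ has density $\min\{f_i,1\}+(1-f_i)_+=1$. It follows that $\om'$ has
the product law and is independent of $b$.

We have $\rho_i\le(1-1/f_i(\om_i))_+$. Also $(t-1)_+^2/t\le2(t\log t-t+1)$ for $t>0$. Therefore
\[
\E[\rho_i^2\mid b,\om_{<i}]\le\int\frac{(f_i-1)_+^2}{f_i}\,dP_0\le2\int f_i\log f_i\,dP_0 .
\]
Take expectations and sum over $i$.
\end{proof}

\subsection{The entropy of boundary values}

Let $1<m<\infty$ and $T\ge1$. Let $\phi\in W^{1,m}(Q_R;\R^n)$ be a measurable function of
$\om^R$ such that
\begin{equation}\label{eq:phi}
\av\phi=0,\qquad
\E\int_{\square_y}|\nabla\phi|^m+\int_{\square_y}|\E\phi|^m\le T^m
\quad\text{for all }\square_y\subseteq Q_R.
\end{equation}
In the rest of this section, constants may also depend on $m$ and $n$.

Let $h$ be an integer with $1\le h\le R$. Divide $[0,R)$ into intervals with integer endpoints
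and lengths between $h$ and $2h$. Their products divide $Q_R$ into boxes. Let $S$ be the union
of the boxes that touch $\pa Q_R$. There are at most $C(R/h)^{d-1}$ of them, and
$|S|\le ChR^{d-1}$.

\begin{lem}\lab{lem:code}
There is a random function $\beta$ on $S$, determined by $\om^R$ and taking countably many
values, such that
\[
H(\beta)\le C(R/h)^{d-1},\qquad \E\int_S|\phi-\beta|^m\le C(Th)^m|S|.
\]
\end{lem}
\begin{proof}
For a box $B$, let $\phi_B$ be the average of $\phi$ over $B$, and let $b_B\in\Z^n$ be the
integer part of $\phi_B/(Th)$, taken in each coordinate. Put $\beta=Th\,b_B$ on each box
$B\subseteq S$. The Poincar\'e inequality on the boxes gives the second bound.

If $B$ and $B'$ share a face, the Poincar\'e inequality on $B\cup B'$ gives
$\E|\phi_B-\phi_{B'}|\le CTh$. By (\ref{eq:ent}), $H(b_B-b_{B'})\le C$. Any two boxes are
joined by a chain of at most $CR/h$ adjacent boxes, and $\av\phi=0$. So $\E|b_B|\le CR/h$, and
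$H(b_B)\le C\log(2R/h)$.

As $d\ge2$, the boxes in $S$ form a connected graph. Hence $\beta$ is determined by one $b_B$
together with the differences along a spanning tree. Subadditivity of entropy gives the first
bound.
\end{proof}

\subsection{Averaging over the original medium}

\begin{prop}\label{prop:main}
Let $F(\om,x,Z)$ be convex in $Z\in\R^{n\times d}$, depend locally on $\om$ as in {\rm(A1)}, and
satisfy $|F|\le C(T^m+|Z|^m)$. Let $\phi$ satisfy {\rm(\ref{eq:phi})}. Suppose that $G\ge0$ is a
function of $(\om^R,x)$ such that
\[
|F(\tilde\om,x,\nabla\phi)-F(\om^R,x,\nabla\phi)|\le G\quad\text{for all }\tilde\om,
\qquad \E\av{G^{\frac1{1-\theta}}}\le T^{\frac m{1-\theta}}.
\]
Then there is $w\in W_0^{1,m}(Q_R;\R^n)$, depending measurably on $\om$, with
\[
\E\av{F(\om,x,\nabla w)}\le\E\av{F(\om^R,x,\nabla\phi)}+CT^mR^{-\alpha}.
\]
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:marton} to the variables $\om_y$, $y\in Q_R\cap\Z^d$, and to the statistic
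$\beta$ of Lemma~\ref{lem:code}. Complete $\om'$ by fresh independent variables outside $Q_R$.
Define
\[
\bar\phi=\E[\phi\mid\om'],\qquad
\chi(x)=\min\{1,\operatorname{dist}(x,\pa Q_R)/h\},\qquad w=\chi\bar\phi .
\]
Then $w\in W_0^{1,m}$ is a function of $\om'$, and $\om'$ has the law of $\om$. So it suffices
to estimate $\E\av{F(\om',x,\nabla w)}$.

\emph{The boundary layer.} Since $\beta$ is independent of $\om'$, we have on $S$
\[
\bar\phi=\E[\phi-\beta\mid\om']-\E[\phi-\beta]+\E\phi .
\]
Jensen's inequality, Lemma~\ref{lem:code} and (\ref{eq:phi}) give
\[
\E\int_S|\bar\phi|^m\le C(Th)^m|S|,\qquad \E\int_S|\nabla\bar\phi|^m\le T^m|S|.
\]
As $|\nabla\chi|\le1/h$, it follows that
\begin{equation}\label{eq:layer}
\E\int_S\big(|F(\om',x,\nabla w)|+|F(\om^R,x,\nabla\phi)|\big)\le CT^mhR^{d-1}.
\end{equation}

\emph{The interior.} On $Q_R\setminus S$ we have $w=\bar\phi$, and $F$ depends only on variables
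indexed by $Q_R$. By conditional Jensen,
\[
\E\int_{Q_R\setminus S}F(\om',x,\nabla\bar\phi)\le\E\int_{Q_R\setminus S}F(\om',x,\nabla\phi).
\]
On a cube $\square_y\subseteq Q_R\setminus S$, replacing $\om'$ by $\om^R$ on the right has no
effect unless $\om'_{y'}\ne\om_{y'}$ for some $y'$ with $|y'-y|_\infty\le1$. Conditioning on
$\om^R$, we find that the replacement changes the right side by at most
\[
\E\sum_{\square_y\subseteq Q_R\setminus S}\ \sum_{|y'-y|_\infty\le1}\rho_{y'}\int_{\square_y}G
\ \le\ C\Big(\E\sum_y\rho_y^{1/\theta}\Big)^\theta
\Big(\E\int_{Q_R}G^{\frac1{1-\theta}}\Big)^{1-\theta}.
\]
Now $\rho_y^{1/\theta}\le\rho_y^2$, because $\theta\le1/2$. By Lemmas~\ref{lem:marton} and
\ref{lem:code}, the last expression is at most
\[
C(R/h)^{\theta(d-1)}\,T^mR^{d(1-\theta)}=CT^mR^d\,(Rh^{d-1})^{-\theta}.
\]

Adding (\ref{eq:layer}) and dividing by $R^d$, we obtain the error
$CT^m\big(h/R+(Rh^{d-1})^{-\theta}\big)$. For $h=\lceil R^{1-\alpha}\rceil$, both terms are
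$O(R^{-\alpha})$ by (\ref{eq:alpha}).
\end{proof}

\section{Integrands with a large boundary effect}\label{sec:lower}

In this section $N=1+2d(d-1)$, and constants depend only on $d$ and $p$. We treat two cases
together. In case (g), a matrix field is called \emph{compatible} if it is a gradient, and
$m=p$. In case (s), it is called compatible if its rows are divergence free, and $m=p'$.

\subsection{Penalizing high derivatives by a first order integrand}

Write $x=(x_1,x')$ and $k=(k_1,k')$. Consider the operator
\[
P=-\pa_1^2+(-1)^{d+1}\sum_{l=2}^d\pa_l^{2d+2},\qquad\text{with symbol}\quad
P(k)=k_1^2+\sum_{l=2}^dk_l^{2d+2}.
\]

\begin{lem}\label{lem:gadget}
In each case there are a coordinate $f(Z)$ of $Z\in\R^{N\times d}$, finitely many linear forms
$\ell_i(x,Z)$ with smooth $\Z^d$-periodic coefficients, and differential operators $\Gamma_i$
with constant coefficients, such that the following hold.
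\begin{enumerate}
\item The symbols satisfy $|\Gamma_i(k)|^2\le C(1+|k|)^{2d}|k'|^2P(k)$.
\item Every smooth compatible field satisfies $Pf(Z)=\sum_i\Gamma_i\ell_i(x,Z)$. In case
{\rm(s)}, for an arbitrary smooth field the two sides differ by $\mathcal E(\dv Z)$, where
$\mathcal E$ is a differential operator with smooth periodic coefficients.
\item For every smooth function $u(x')$ there is a compatible field $Z$ with
\[
f(Z)=\pa_2u,\qquad\sum_i|\ell_i(x,Z)|\le C|\nabla^{d+1}u|,\qquad
|Z|\le C\sum_{j=1}^{d+1}|\nabla^ju|.
\]
\end{enumerate}
\end{lem}
\begin{proof}
We view $Z$ as one real row $Z^0$ and complex rows $Z^{l,j}$, where $2\le l\le d$ and
$1\le j\le d$. Let $\e=\exp(2\pi\sqrt{-1}\,x_1)$. Define $f$, $B_{l,0}$ and $(G,G')$ by
\begin{align*}
\text{(g):}&\quad f=Z^0_2,\quad B_{l,0}=Z^0_l,\quad (G,G')=\bar\e\,(Z^{l,j}_1,\ Z^{l,j}_l);\\
\text{(s):}&\quad f=Z^0_1,\quad B_{l,0}=Z^0_1,\quad (G,G')=\bar\e\,(Z^{l,j}_l,\ -Z^{l,j}_1).
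\end{align*}
For $1\le j\le d$, put
\[
A_{l,j}=\frac{\im G}{2\pi},\qquad B_{l,j}=\re G',\qquad J_{l,j}=\frac{\im G'}{2\pi},\qquad
D_{l,j}=A_{l,j}-B_{l,j-1}.
\]
For $t\notin\{1,l\}$, put $X_{l,j,t}=\im(\bar\e Z^{l,j}_t)/2\pi$ in case (s), and $X_{l,j,t}=0$
in case (g). The forms $\ell_i$ are all the $D_{l,j}$, $J_{l,j}$, $X_{l,j,t}$ and $B_{l,d}$,
together with $Z^0_1$ in case (g), or $Z^0_2,\dots,Z^0_d$ in case (s).

Let $Z$ be compatible. In case (g) we have $\pa_lZ^{l,j}_1=\pa_1Z^{l,j}_l$, and in case (s) we
have $\dv Z^{l,j}=0$. Multiplying by $\bar\e$ and taking imaginary parts gives, in both cases,
\[
\pa_lA_{l,j}=B_{l,j}+\pa_1J_{l,j}-\sum_t\pa_tX_{l,j,t}.
\]
Substituting $A_{l,j}=B_{l,j-1}+D_{l,j}$ and iterating, we get
\begin{equation}\label{eq:iter}
\pa_l^dB_{l,0}=B_{l,d}+\sum_{j=1}^d\pa_l^{d-j}
\Big(\pa_1J_{l,j}-\pa_lD_{l,j}-\sum_t\pa_tX_{l,j,t}\Big).
\end{equation}
The compatibility of the row $Z^0$ gives
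\begin{align*}
\text{(g):}\quad Pf&=-\pa_1\pa_2Z^0_1+(-1)^{d+1}\sum_{l\ge2}\pa_2\pa_l^{d+1}\,(\pa_l^dB_{l,0});\\
\text{(s):}\quad Pf&=\sum_{l\ge2}\pa_1\pa_lZ^0_l+(-1)^{d+1}\sum_{l\ge2}\pa_l^{d+2}\,(\pa_l^dB_{l,0}).
\end{align*}
Inserting (\ref{eq:iter}) defines the $\Gamma_i$ and proves the first two assertions. In case
(s), the only relations used were the vanishing of the divergences of the rows. Keeping these
divergences produces the term $\mathcal E(\dv Z)$.

For the third assertion, take $Z^0=\nabla u$ in case (g), and $Z^0=(\pa_2u,0,\dots,0)$ in case
(s). This determines $B_{l,0}$. Let $V=\e\,\pa_l^{j-1}B_{l,0}$. In case (g), put
$Z^{l,j}=\nabla V$. In case (s), put $Z^{l,j}_1=-\pa_lV$ and $Z^{l,j}_l=\pa_1V$, with the other
entries zero. Then $Z$ is compatible, $A_{l,j}=\pa_l^{j-1}B_{l,0}$ and
$B_{l,j}=\pa_l^jB_{l,0}$. All the forms $\ell_i$ vanish except $B_{l,d}=\pa_l^dB_{l,0}$, which
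is a derivative of $u$ of order $d+1$.
\end{proof}

Fix a nonzero $\psi\in C_c^\infty((0,1)^d)$ with $0\le\psi\le1$. Let the $\om_y$ be independent
uniform signs, and let $a(x)=\sum_y\om_y\psi(x-y)$.

\begin{defn}\label{def:W}
For $0<\delta\le1$, let
\[
W(\om,x,Z)=\sum_i|\ell_i(x,Z)|+\max\{\delta\,a(x)f(Z),\ |Z|^m-2\}.
\]
We put $L=W$ in case (g), and $L=W^*$ in case (s).
\end{defn}

The function $W$ is convex and has growth $|Z|^m$. It depends on $\om$ only on the bounded set
$\{|Z|^m-2\le|Z|\}$, so changing $\om$ changes $W$, and hence $W^*$, by at most $C$. In both
cases, therefore, $L$ is admissible of order $0$, with $\Lambda$ independent of $\delta$. For
$|Z|\le1$, the maximum in $W$ is attained by its first entry.

\subsection{A bound in infinite volume}

\begin{lem}\label{lem:infinite}
There is $c_0>0$ such that, if $R\ge3$ and $\delta=c_0/\log R$, then $\Lb^*(0)\le C/R$ in case
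{\rm(g)}, and $\Lb(0)\le C/R$ in case {\rm(s)}.
\end{lem}
\begin{proof}
Let $\lambda=R^{-4}$. Define the Schwartz function $g$ by $\hat g=\hat\psi/(P+\lambda)$, and let
$\varphi(x)=\sum_y\om_yg(x-y)$. Then $\varphi$ and all its derivatives are bounded, uniformly in
$\om$, and $P\varphi=a-\lambda\varphi$. Let $\gamma_i$ be the formal adjoint of $\Gamma_i$
applied to $\varphi$. Define a matrix field $\Xi$ by
\[
\Xi(x)\cdot Z=\delta\,(a-\lambda\varphi)f(Z)-\delta\sum_i\gamma_i\,\ell_i(x,Z).
\]
It is linear in $\om$, so $\E\Xi=0$. Test the second assertion of Lemma~\ref{lem:gadget}
against $\varphi$, using compactly supported fields. In case (g) this shows that $\dv\Xi=0$. In
case (s) it shows that $\Xi=\nabla w$, where $w=-\delta\mathcal E^*\varphi$ is bounded with
bounded gradient.

Put $Y=\lambda|\varphi|+\sum_i(\delta|\gamma_i|-1)_+$. By Definition~\ref{def:W},
\[
\Xi\cdot Z-W(Z)\le CY|Z|-(|Z|^m-2-|Z|)_+ .
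\]
Hence $W^*(\Xi)\le C(Y+Y^{m'})$, where $m'=m/(m-1)$.

We now estimate $Y$. For a Schwartz function $g_1$, the Sobolev inequality on unit cubes gives
$\sum_y|g_1(x-y)|^2\le C\|g_1\|_{H^d}^2$. By Hoeffding's inequality,
$\sum_y\om_yg_1(x-y)$ is then subgaussian with variance parameter $C\|g_1\|_{H^d}^2$. We use the
first assertion of Lemma~\ref{lem:gadget} and the rapid decay of $\hat\psi$, and integrate first
in $k_1$. The variance parameter of $\gamma_i(x)$ is at most
\[
C\int_{\R^d}\frac{|k'|^2\,dk}{(1+|k'|)(P(k)+\lambda)}
\le C\int_0^\infty\frac{t^d\,dt}{(1+t)(\sqrt\lambda+t^{d+1})}\le C\log R .
\]
That of $\lambda\varphi(x)$ is at most
\[
C\lambda^2\int_{\R^d}\frac{dk}{(P(k)+\lambda)^2}=C\lambda^{\frac d{d+1}}\le CR^{-2}.
\]
Thus $\delta\gamma_i(x)$ has variance parameter at most $Cc_0^2/\log R$. If $c_0$ is small
enough, then $\E Y+\E Y^{m'}\le C/R$. We conclude that
\begin{equation}\label{eq:cert}
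\sup_x\ \E\,W^*(\om,x,\Xi(x))\le C/R .
\end{equation}

In case (g), use $L(\xi+\nabla v)\ge\Xi\cdot(\xi+\nabla v)-W^*(\Xi)$ on a cube of any side $R'$,
with $v\in W_0^{1,p}$. Since $\dv\Xi=0$ and $\E\Xi=0$, (\ref{eq:cert}) gives
$\E\nu_{R'}(\xi)\ge-C/R$ for every $\xi$. Hence $\Lb^*(0)\le C/R$.

In case (s), cut off $w$ in a layer of width one along $\pa Q_{R'}$, and use the result as a
competitor for $\nu_{R'}(0)$. Since $L(\nabla w)=W^*(\Xi)$, letting $R'\to\infty$ in
(\ref{eq:cert}) gives $\Lb(0)\le C/R$.
\end{proof}

\subsection{A bound in a finite cube}

\begin{lem}\label{lem:finite}
Let $\delta=c_0/\log R$, with $R$ sufficiently large. There is a random compatible field $Z$
such that
\[
\E\av{W(\om,x,Z)}\le-c\,(R\log^2R)^{-\frac d{d+1}}.
\]
\end{lem}
\begin{proof}
Let $h=\lceil M(R/\delta^2)^{1/(d+1)}\rceil$, where $M$ is a large constant to be chosen. For
large $R$ we have $h\le R$. Then $Q_R$ contains at least $(R/2h)^{d-1}$ disjoint tubes
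$[0,R)\times(y+[0,h)^{d-1})$ with $y\in h\Z^{d-1}$. Fix a nonzero
$\zeta\in C_c^\infty((0,1)^{d-1})$, regarded as a function of $x'$. For each tube, let
\[
I_y=\int_{Q_R}a(x)\,(\pa_2\zeta)\Big(\frac{x'-y}h\Big)\,dx .
\]
This is a linear combination of independent signs. For large $h$, the squares of its
coefficients add up to at least $cRh^{d-1}$, by a Riemann sum approximation. Khintchine's
inequality gives $\E|I_y|\ge c(Rh^{d-1})^{1/2}$. Now put
\[
u(x')=-c_1h\sum_y\operatorname{sign}(I_y)\,\zeta\Big(\frac{x'-y}h\Big),
\]
and let $Z$ be given by the third assertion of Lemma~\ref{lem:gadget}. If $c_1$ is a small
constant, then $|Z|\le1$. Also $\sum_i|\ell_i(x,Z)|\le Ch^{-d}$. Therefore
\[
\E\av{W(\om,x,Z)}\le Ch^{-d}-\frac{c_1\delta}{R^d}\sum_y\E|I_y|
\le Ch^{-d}-c\,\delta\,(Rh^{d-1})^{-1/2}.
\]
By the choice of $h$, the right side is at most $(C-cM^{(d+1)/2})h^{-d}$. This is at most
$-h^{-d}$ when $M$ is large.
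\end{proof}

\section{The rate of convergence of the cell energies}

\subsection{The upper bound}

\begin{thm}\label{thm:upper}
Let $L$ be admissible of order $s$, and let $\alpha$ be given by {\rm(\ref{eq:alpha})}. For all
integers $R\ge1$ and all $\xi,q\in\R^{N\times d}$,
\begin{align*}
0\le\E\nu_R(\xi)-\Lb(\xi)&\le C(1+|\xi|^p)R^{-\alpha},\\
0\le\E\mu_R(q)-\Lb^*(q)&\le C(1+|q|^{p'})R^{-\alpha},\\
|\pi_R(\xi)-\Lb(\xi)|&\le C(1+|\xi|^p)R^{-\alpha}.
\end{align*}
If $s\le p/2$, then $\alpha=\frac d{d+1}$, and the first two upper bounds also hold for the
$L^2(\p)$ norms of $\nu_R(\xi)-\Lb(\xi)$ and $\mu_R(q)-\Lb^*(q)$.
\end{thm}
\begin{proof}
We may assume that $L$ is strictly convex and $C^1$ in $\xi$. Fix $\xi$, and let $K$, $v$,
$\sigma$, $q$ and $\Psi$ be as in Section~\ref{sec:per}.

First apply Proposition~\ref{prop:main} with
\[
m=p,\qquad T=CK,\qquad \phi=v,\qquad F=L(\om,x,\xi+Z),\qquad G=C(1+|\xi+\nabla v|^s).
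\]
Its hypotheses hold by (A2), (A3) and Lemma~\ref{lem:primal}. We obtain
\begin{equation}\label{eq:one}
\E\nu_R(\xi)\le\pi_R(\xi)+CK^pR^{-\alpha}.
\end{equation}

Next apply it with $m=p'$, $T=CK^{p-1}$ and $\phi=\Psi$, which takes values in the space of skew
tensors. As $\mathcal D\Psi$ is a linear function of $\nabla\Psi$, we can define a convex $F$ by
$F(\om,x,\nabla\Psi)=L^*(\om,x,q+\mathcal D\Psi)$. We have $|q|\le CK^{p-1}$ and
$|\sigma|\le C(1+|\xi+\nabla v|^{p-1})$. So, by (\ref{eq:star}), the same $G$ works, and
Lemma~\ref{lem:flux} supplies (\ref{eq:phi}). Using (\ref{eq:dual}), we obtain a skew field
$w\in W_0^{1,p'}(Q_R)$ with
\[
\E\av{L^*(\om,x,q+\mathcal Dw)}\le q\cdot\xi-\pi_R(\xi)+CK^pR^{-\alpha}.
\]
Skew symmetry gives $\av{\mathcal Dw\cdot\nabla u}=0$ for every $u\in W^{1,p}(Q_R)$. Hence
\[
\av{q\cdot\nabla u-L(\om,x,\nabla u)}
=\av{(q+\mathcal Dw)\cdot\nabla u-L(\om,x,\nabla u)}\le\av{L^*(\om,x,q+\mathcal Dw)}.
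\]
Maximizing over $u$, we get
\begin{equation}\label{eq:two}
q\cdot\xi-\E\mu_R(q)\ge\pi_R(\xi)-CK^pR^{-\alpha}.
\end{equation}

By (\ref{eq:one}) and (\ref{eq:two}), the four quantities in Lemma~\ref{lem:chain} all lie
within $CK^pR^{-\alpha}$ of $\pi_R(\xi)$. This proves the first and third estimates. It also
proves the second, because by Lemma~\ref{lem:primal} every $q$ arises from some $\xi$ with
$K^p\le C(1+|q|^{p'})$.

Finally, let $s\le p/2$, and let $u$ be the Dirichlet minimizer, including its affine part.
Resampling $\om_y$ raises $\nu_R(\xi)$ by at most
\[
CR^{-d}\sum_{|y'-y|_\infty\le1}\int_{\square_{y'}\cap Q_R}(1+|\nabla u|^s).
\]
The one-sided Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\operatorname{Var}\nu_R(\xi)\le CR^{-d}\,\E\av{1+|\nabla u|^{2s}}\le CK^pR^{-d}.
\]
In the same way, $\operatorname{Var}\mu_R(q)\le C(1+|q|^{p'})R^{-d}$. Since
$\frac d2\ge\frac d{d+1}$, the last assertion follows.
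\end{proof}

\subsection{Optimality of the exponent}

\begin{thm}\label{thm:lower}
Let $d\ge2$, $1<p<\infty$ and $N=1+2d(d-1)$. There are $\Lambda$, $c$ and $R_0$, depending only
on $d$ and $p$, such that for every integer $R\ge R_0$ the following hold.
\begin{enumerate}
\item Some admissible integrand of order $0$ satisfies
\[
\E\nu_R(0)-\Lb(0)\ge c\,(R\log^2R)^{-\frac d{d+1}}.
\]
\item Some admissible integrand of order $0$ satisfies
\[
\E\mu_R(0)-\Lb^*(0)\ge c\,(R\log^2R)^{-\frac d{d+1}}.
\]
\end{enumerate}
In particular, for every $s\le p/2$, neither of the first two estimates of
Theorem~\ref{thm:upper} holds with an exponent larger than $\frac d{d+1}$.
\end{thm}
\begin{proof}
Take $L$ from Definition~\ref{def:W} with $\delta=c_0/\log R$, and take $Z$ from
Lemma~\ref{lem:finite}. In case (s), $\dv Z=0$, so every $v\in W_0^{1,p}(Q_R)$ satisfies
\[
\av{L(\nabla v)}\ge\av{Z\cdot\nabla v-W(Z)}=-\av{W(Z)}.
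\]
Thus $\nu_R(0)\ge-\av{W(Z)}$. In case (g), $Z$ is a gradient, and so
$\mu_R(0)\ge-\av{W(Z)}$. In both cases, Lemmas~\ref{lem:infinite} and \ref{lem:finite} bound
the error from below by $c(R\log^2R)^{-d/(d+1)}-C/R$. The second term is negligible for large
$R$.
\end{proof}

\subsection{Insensitivity of minimizers to boundary conditions}

Without strict convexity, close energies need not have close minimizers. When strict convexity
is present, Theorem~\ref{thm:upper} controls the minimizers too, and it requires no smoothness
to do so. The following corollary applies, for instance, to $|\xi|^2+a(x)|\xi|$.

\begin{cor}
Let $p=2$, let $L$ be admissible of order $1$, and suppose that $L-\Lambda^{-1}|\xi|^2$ is
convex in $\xi$. Let $q$ be a subgradient of $\Lb$ at $\xi$. Let $u_D=\xi x+v$ be the optimizer
for $\nu_R(\xi)$, and let $u_N$ be the optimizer for $\mu_R(q)$. Then
\[
\E\av{|\nabla u_D-\nabla u_N|^2}\le C(1+|\xi|^2)R^{-\frac d{d+1}}.
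\]
\end{cor}
\begin{proof}
Test the Neumann problem with $u_D$. Uniform convexity gives
\[
\Lambda^{-1}\av{|\nabla u_D-\nabla u_N|^2}\le\nu_R(\xi)+\mu_R(q)-q\cdot\xi .
\]
We have $q\cdot\xi=\Lb(\xi)+\Lb^*(q)$ and $|q|\le C(1+|\xi|)$. So Theorem~\ref{thm:upper} bounds
the expectation of the right side.
\end{proof}

\end{document}
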